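\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumerate,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A Short Proof of the One-Sided Isometric Extension Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hungerb\"uhler and Wasem showed that a short map adapted to an isometric immersion of a hypersurface can be deformed into a uniformly close one-sided isometric $C^1$-extension, and that embeddedness can be preserved. We give a short and self-contained proof in which the metric defect is never decomposed into primitive metrics. A stage corrugates in a single direction on each small cube where the defect is large, and this lowers the maximum of its trace by a fixed factor. No cut-off along the hypersurface is needed, and the homotopy is the polygon through the iterates.
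\end{abstract}

\maketitle

\section{Introduction}
Let $(M,g)$ be a Riemannian manifold of dimension $n\geqslant2$ and write $g_0$ for the Euclidean metric of $\R^q$. A $C^1$-map $u:M\to\R^q$ is \emph{isometric} if $u^*g_0=g$, and \emph{short} if $g-u^*g_0$ is positive definite. By the theorem of Nash \cite{nash} for $q\geqslant n+2$ and Kuiper \cite{kuiper} for $q=n+1$, short immersions are uniform limits of isometric ones. Accounts of the proof can be found in \cite{delellis,laszlo}, and a streamlined form of its basic perturbation in \cite{theilliere}. For versions in $C^{1,\alpha}$ we refer to \cite{cds,dis,chi,inauen}.

In the extension problem, an isometric immersion $f$ of a hypersurface $\Sigma\subset M$ is given, and one looks for an isometric map $v$ near a point of $\Sigma$ with $v|_\Sigma=f$. Jacobowitz \cite{jacobowitz} studied the smooth and analytic cases and found a curvature obstruction. Hungerb\"uhler and Wasem \cite{hw} proved that it persists in the class $C^1$. They also showed that on \emph{one side} of $\Sigma$ there are many $C^1$-solutions in codimension one, as soon as $f$ has a suitable short extension. More elaborate schemes have since produced extensions of class $C^{1,\alpha}$, see \cite{caosz,caps,caoinauen}.

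The purpose of this note is to give an elementary proof of the main theorem of \cite{hw}. We use neither the Nash-Kuiper theorem nor any lemma from the works above.

\subsection{Main Results}
In a chart, the one-sided neighborhood is a closed half-ball $\bar\Omega\subset\R^n$ and the hypersurface is its flat face $B$. We are given a metric $g$ on $\bar\Omega$ and an isometric immersion $f:B\to\R^{n+1}$.

\begin{definition}\label{adapted}
The \emph{metric defect} of $u\in C^1(\bar\Omega,\R^{n+1})$ is $D(u)\coloneqq g-u^*g_0$. A smooth immersion $u:\bar\Omega\to\R^{n+1}$ is a \emph{short map adapted to $(f,g)$} if $u=f$ and $D(u)=0$ on $B$, while $D(u)$ is positive definite on $\bar\Omega\setminus B$.
\end{definition}

\begin{theorem}[$C^1$-Extensions, {\cite[Theorem 1.2]{hw}}]\label{main}
Given a short map $u$ adapted to $(f,g)$ and $\varepsilon>0$, there is an immersion $v\in C^1(\bar\Omega,\R^{n+1})$ with
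$$v^*g_0=g,\qquad v|_B=f,\qquad \|v-u\|_{C^0(\bar\Omega)}<\varepsilon,$$
together with a continuous path $\mathrm H:[0,1]\to C^1(\bar\Omega,\R^{n+1})$ from $u$ to $v$ such that $\mathrm H(\tau)$ is a short map adapted to $(f,g)$ for every $\tau<1$. If $u$ is an embedding, then $v$ and all the maps $\mathrm H(\tau)$ can be taken to be embeddings.
\end{theorem}

All proofs of this theorem or of the Nash-Kuiper theorem that we know write the defect, exactly or approximately, as a sum of \emph{primitive metrics} $a^2\nu\otimes\nu$, and then add these one at a time. Our observation is that a stage does not have to approximate the defect at all. It is enough to add a form that stays below half of the defect and has a definite trace wherever the trace of the defect is large. One primitive metric on each small cube achieves this. The proof then becomes shorter in four places.
\begin{enumerate}[(1)]
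\item The decomposition lemma is replaced by the choice of an eigenvector.
\item The cubes avoid $B$ automatically, so there is no boundary layer to cut off and estimate.
\item The size of each primitive metric matters only up to a constant factor. Two sine functions therefore replace the corrugation of \cite{cds,hw}, which requires inverting a Bessel function.
\item A whole stage is small in $C^1$. The homotopy is then obtained by linear interpolation, and one lemma gives injectivity for the iterates, the homotopy and the limit.
\end{enumerate}
The price is a slow rate of convergence, and we obtain no H\"older estimate for $\nabla v$.

Several ingredients are borrowed. The iteration by steps and stages, each stage removing only part of the defect, is due to Nash \cite{nash}. The corrugation is a simplified form of Kuiper's \cite{kuiper}; we use the version of Cao, Hirsch and Inauen \cite{chi}, whose profiles follow Lewicka and Pakzad \cite{lp}. The trace of the defect, in integrated form, is a familiar measure of progress in the construction of Lipschitz isometries (see \cite{laszlo}). Lemma \ref{injective} is the usual argument for the openness of embeddings, and $C^1$-small perturbations serve the same purpose in \cite{dis,huang}. Our contribution is the stage in Proposition \ref{stage} and the resulting arrangement of the proof.

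\begin{remark}
In \cite{hw} the condition on the defect is phrased as $D(u)\geqslant0$ with equality only on $B$, and it is used there in the sense of Definition \ref{adapted}. It would not be enough to ask that $D(u)$ be semidefinite and nonzero off $B$. On the unit half-disk, take $\phi=x_2+x_1^2$, $u=(x_1,\phi,0)$ and $g=u^*g_0+x_2\,\mathrm d\phi\otimes\mathrm d\phi$. The arcs $\{\phi=c\}$, $0<c<1$, have their ends on $B$, and $u$ maps them isometrically onto straight segments. An isometric extension of $u|_B$ would thus equal $u$ on the open set they sweep out, where $u$ is not isometric.
\end{remark}

\subsection{Organization of the Paper}
Section 2 introduces the corrugation. Section 3 contains the stage and the construction of $v$. The homotopy is built in section 4, where we also deduce a parametric $h$-principle. Section 5 deals with embeddings.

\section{Convex Integration}
We identify quadratic forms with symmetric matrices, so that $w^*g_0=\nabla w^T\nabla w$, and write $V\otimes\nu=V\nu^T$. The Euclidean norm of a vector and the operator norm of a matrix are denoted by $|\cdot|$, and their suprema over $\bar\Omega$ by $\|\cdot\|$. Open sets and supports are taken relative to $\bar\Omega$.

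\begin{lemma}[Step]\label{step}
Let $w\in C^\infty(\bar\Omega,\R^{n+1})$ satisfy $w^*g_0>\id$, and let $\nu\in S^{n-1}$, $a\in C^\infty(\bar\Omega,[0,1])$ and $\eta>0$. Then there are a smooth map $\widetilde w$ with $\widetilde w^*g_0>\id$, equal to $w$ outside $\supp a$, and a function $b$ with $2a^2\leqslant b\leqslant3a^2$, such that at every point
$$
|\widetilde w-w|\leqslant\eta,\qquad
|\nabla\widetilde w-\nabla w|\leqslant 3a+\eta,\qquad
|\widetilde w^*g_0-w^*g_0-b\,\nu\otimes\nu|\leqslant\eta .
$$
\end{lemma}

\begin{proof}
Let $\zeta$ be the normalized cross product of $\partial_1w,\ldots,\partial_nw$ and let $\xi\coloneqq\nabla w\,(\nabla w^T\nabla w)^{-1}\nu$. These smooth fields satisfy
$$
\nabla w^T\zeta=0,\quad \nabla w^T\xi=\nu,\quad \langle\xi,\zeta\rangle=0,\quad|\zeta|=1,\quad |\xi|^2=\langle\nu,(\nabla w^T\nabla w)^{-1}\nu\rangle\leqslant1.
$$
For $\lambda>0$ put $\theta\coloneqq\lambda\langle x,\nu\rangle$ and
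\begin{equation}\label{ansatz}
\widetilde w\coloneqq w+\frac1\lambda\Big(2a\sin\theta\;\zeta-\frac{a^2}{2}\sin2\theta\;\xi\Big).
\end{equation}
As $\lambda\to\infty$ we have, uniformly on $\bar\Omega$, $\widetilde w=w+O(\lambda^{-1})$ and
$$
\nabla\widetilde w=\nabla w+V\otimes\nu+O(\lambda^{-1}),\qquad V\coloneqq2a\cos\theta\;\zeta-a^2\cos2\theta\;\xi .
$$
Here $|V|\leqslant3a$ and $\nabla w^TV=-a^2\cos2\theta\;\nu$. Hence $\widetilde w^*g_0=w^*g_0+b\,\nu\otimes\nu+O(\lambda^{-1})$ with
$$
b\coloneqq|V|^2-2a^2\cos2\theta=2a^2+a^4|\xi|^2\cos^22\theta\in[2a^2,3a^2].
$$
Since $b\geqslant0$ and $\bar\Omega$ is compact, all assertions hold for large $\lambda$.
\end{proof}

\section{Iteration}
Replacing $(u,f,g,\varepsilon)$ by $(cu,cf,c^2g,c\varepsilon)$ with a large constant $c$, we may assume in Theorem \ref{main} that $u^*g_0>\id$. We call $w$ \emph{admissible} if it is a short map adapted to $(f,g)$ with $w^*g_0>\id$, and we measure its defect by
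$$\delta(w)\coloneqq\max_{\bar\Omega}\,\tr D(w).$$
The following constants are fixed once and for all:
$$
N\coloneqq2^n,\qquad \Delta\coloneqq\max_{\bar\Omega}\,\tr g\geqslant1,\qquad\kappa\coloneqq\frac1{8N\sqrt\Delta}.
$$
Every admissible $w$ satisfies $0<\delta(w)\leqslant\Delta$.

\subsection{Stage}
\begin{prop}[Stage]\label{stage}
For every admissible $w$ and every $\sigma>0$ there is an admissible $\widetilde w$, equal to $w$ near $B$, such that
\begin{equation}\label{stageestimates}
\|\widetilde w-w\|\leqslant\sigma,\qquad
\|\nabla\widetilde w-\nabla w\|\leqslant\tfrac12\sqrt{\delta(w)/\Delta},\qquad
\delta(\widetilde w)\leqslant(1-\kappa^2)\,\delta(w).
\end{equation}
\end{prop}

\begin{proof}
Write $D=D(w)$ and $\delta=\delta(w)$. Consider the compact set $S$ and the open sets $U_\nu$, $\nu\in S^{n-1}$, given by
$$
S\coloneqq\Big\{x\in\bar\Omega:\tr D(x)\geqslant\frac\delta2\Big\},\qquad
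U_\nu\coloneqq\Big\{x\in\bar\Omega: D(x)>\frac{\delta}{4n}\,\nu\otimes\nu\Big\}.
$$
None of them meets $B$. At a point $x\in S$ the matrix $D(x)$ is positive definite and has an eigenvalue $\geqslant\delta/(2n)$, so $x\in U_\nu$ for a corresponding unit eigenvector $\nu$. Thus the $U_\nu$ cover $S$. By Lebesgue's number lemma there is $r>0$ such that, for every cube $Q$ of side $2r$ meeting $S$, the set $Q\cap\bar\Omega$ lies in some $U_\nu$.

Fix a smooth $\chi:\R^n\to[0,1]$ with support in $(-1,1)^n$ and equal to $1$ on $[-\frac12,\frac12]^n$. Among the functions $x\mapsto\chi(x/r-z)$ on $\bar\Omega$, where $z\in\Z^n$, let $\chi_1,\ldots,\chi_m$ be those that do not vanish identically on $S$. Then
\begin{enumerate}[(i)]
\item $\supp\chi_j\subset U_{\nu_j}$ for some $\nu_j\in S^{n-1}$,
\item at each point of $\bar\Omega$ at most $N$ of the $\chi_j$ are nonzero,
\item at each point of $S$ at least one of the $\chi_j$ equals $1$.
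\end{enumerate}

Let $\eta>0$. Starting from $w$, apply Lemma \ref{step} successively for $j=1,\ldots,m$, with direction $\nu_j$, amplitude $a_j\coloneqq\kappa\sqrt\delta\,\chi_j\leqslant1$ and tolerance $\eta/m$. The resulting map $\widetilde w$ satisfies $\widetilde w^*g_0>\id$ and equals $w$ outside the compact set $K\coloneqq\bigcup_j\supp\chi_j\subset\bar\Omega\setminus B$. Summing the estimates of the lemma and using (ii), we get
$$
\|\widetilde w-w\|\leqslant\eta,\qquad
\|\nabla\widetilde w-\nabla w\|\leqslant3N\kappa\sqrt\delta+\eta=\tfrac38\sqrt{\delta/\Delta}+\eta
$$
and
$$
\|D(\widetilde w)-(D-G)\|\leqslant\eta,\qquad\text{where }G\coloneqq\sum_{j=1}^m b_j\,\nu_j\otimes\nu_j,\quad 2a_j^2\leqslant b_j\leqslant3a_j^2 .
$$
The form $G$ depends on $\eta$, but the following two bounds do not. By (i) and (ii),
$$
0\leqslant G\leqslant3\kappa^2\sum_{j}\chi_j^2\,\delta\,\nu_j\otimes\nu_j\leqslant12n\kappa^2\sum_j\chi_j^2\,D\leqslant12nN\kappa^2D\leqslant\tfrac12D,
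$$
and by (iii), $\tr G\geqslant2\kappa^2\delta$ on $S$. Since $\tr D<\delta/2\leqslant(1-2\kappa^2)\delta$ outside $S$, it follows that
$$
D(\widetilde w)\geqslant\tfrac12D-\eta\id,\qquad\tr D(\widetilde w)\leqslant(1-2\kappa^2)\delta+n\eta\qquad\text{on }\bar\Omega.
$$
For small $\eta$ this gives \eqref{stageestimates}, and also $D(\widetilde w)>0$ on $K$, where $D$ is uniformly positive definite. Outside $K$ we have $D(\widetilde w)=D$, so $\widetilde w$ is admissible.
\end{proof}

\subsection{Passage to the Limit}\label{limit}
Put $u_0\coloneqq u$ and $\sigma_{-1}\coloneqq\varepsilon/2$. Once $u_k$ is known, choose any $\sigma_k\in(0,\sigma_{k-1}/2]$ and let $u_{k+1}$ be the map that Proposition \ref{stage} produces from $u_k$ and $\sigma_k$. Then $\delta(u_k)\leqslant(1-\kappa^2)^k\Delta$, and therefore
\begin{equation}\label{increments}
\|u_{k+1}-u_k\|\leqslant\sigma_k,\qquad\|\nabla u_{k+1}-\nabla u_k\|\leqslant\tfrac12(1-\kappa^2)^{k/2}.
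\end{equation}
Both bounds are summable, so $u_k$ converges in $C^1(\bar\Omega,\R^{n+1})$ to a map $v$ with
\begin{equation}\label{tail}
\|v-u_k\|\leqslant2\sigma_k\quad\text{for all }k\geqslant0.
\end{equation}
In particular $\|v-u\|<\varepsilon$. From $0\leqslant D(u_k)\leqslant\delta(u_k)\id\to0$ we obtain $v^*g_0=g$, so $v$ is an immersion. Finally $v|_B=f$, because every $u_k$ equals $u$ near $B$.

\section{$h$-Principle}
\begin{coro}[Homotopy]\label{homotopy}
There is a path $\mathrm H$ from $u$ to $v$, continuous in $C^1(\bar\Omega,\R^{n+1})$, such that $\mathrm H(\tau)$ is a short map adapted to $(f,g)$ for $\tau<1$.
\end{coro}

\begin{proof}
For $s\in[0,1]$, the smooth map $w=(1-s)u_k+su_{k+1}$ equals $u$ near $B$. Let $h\in\R^n\setminus\{0\}$. By \eqref{increments} we have $|\nabla w\,h|\geqslant|\nabla u_k\,h|-\frac12|h|>0$, so $w$ is an immersion. On $\bar\Omega\setminus B$,
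$$
|\nabla w\,h|\leqslant(1-s)|\nabla u_k\,h|+s|\nabla u_{k+1}\,h|<\sqrt{g(h,h)}.
$$
Hence $w$ is a short map adapted to $(f,g)$. Let $\mathrm H$ run through the segment from $u_k$ to $u_{k+1}$ during the interval $[1-2^{-k},1-2^{-k-1}]$, and set $\mathrm H(1)\coloneqq v$. The path is continuous at $\tau=1$ because $u_k\to v$ in $C^1$.
\end{proof}

The parametric $h$-principle of \cite{hw} is not part of Theorem \ref{main}, but it follows by treating the parameter as one more coordinate.

\begin{prop}[Parametric $h$-Principle]
Let $(u^t)_{t\in[0,1]}$ be a continuous path in $C^1(\bar\Omega,\R^{n+1})$. Suppose that $u^0$ and $u^1$ are isometric extensions of $f$, and that for $t\in(0,1)$ the $u^t$ are short maps adapted to $(f,g)$ which depend continuously on $t$ in $C^\infty$. Then for every $\varepsilon>0$ there is a $C^1$-continuous path $(v^t)$ of isometric extensions of $f$ from $u^0$ to $u^1$ with $\|v^t-u^t\|<\varepsilon$ for all $t$.
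\end{prop}

\begin{proof}
Repeat sections 2 and 3 with $\bar\Omega$ and $B$ replaced by
$$X\coloneqq[0,1]\times\bar\Omega,\qquad Z\coloneqq(\{0,1\}\times\bar\Omega)\cup([0,1]\times B),$$
where $\nabla$ and pullbacks refer to the variable $x$ only. The defect vanishes on $Z$ and is positive definite elsewhere. The cubes now lie in $\R^{n+1}$, so we take $N=2^{n+1}$. The amplitudes have compact support in $X\setminus Z$, where the maps have continuous $x$-derivatives of all orders. The ansatz \eqref{ansatz} preserves this regularity, and its error terms are $O(\lambda^{-1})$ uniformly on $X$. All estimates therefore remain valid. The iterates and their $x$-derivatives converge uniformly on $X$, and the limit is unchanged on $Z$.
\end{proof}

\section{From Immersions to Embeddings}
\begin{lemma}[Injectivity]\label{injective}
Let $w$ be an admissible embedding. There is $\rho(w)>0$ such that every $C^1$-map $\widetilde w$ with $\|\widetilde w-w\|\leqslant\rho(w)$ and $\|\nabla\widetilde w-\nabla w\|\leqslant\frac12$ is an embedding.
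\end{lemma}

\begin{proof}
Since $w^*g_0>\id$, the map $\widetilde w$ is an immersion, and by compactness only injectivity has to be checked. Choose a small $r>0$ such that $|\nabla w(y)-\nabla w(x)|\leqslant\frac14$ for $|y-x|\leqslant r$, and put
$$\rho(w)\coloneqq\tfrac13\min_{|y-x|\geqslant r}|w(y)-w(x)|>0.$$
If $|y-x|\geqslant r$, then $|\widetilde w(y)-\widetilde w(x)|\geqslant\rho(w)$. If $|y-x|\leqslant r$, then $|\nabla\widetilde w-\nabla w(x)|\leqslant\frac34$ on the segment $[x,y]\subset\bar\Omega$, and integration along it gives
\[
|\widetilde w(y)-\widetilde w(x)|\geqslant|\nabla w(x)(y-x)|-\tfrac34|y-x|\geqslant\tfrac14|y-x|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The map $v$ and the path $\mathrm H$ were constructed in section \ref{limit} and Corollary \ref{homotopy}. Suppose now that $u_0=u$ is an embedding. If $u_k$ is an embedding, choose $\sigma_k$ so that in addition $\sigma_k\leqslant\rho(u_k)/2$. By \eqref{increments} and Lemma \ref{injective}, the whole segment from $u_k$ to $u_{k+1}$ then consists of embeddings. By induction, $\mathrm H(\tau)$ is an embedding for all $\tau<1$. For large $k$ we have $\|\nabla v-\nabla u_k\|\leqslant\frac12$, while $\|v-u_k\|\leqslant\rho(u_k)$ by \eqref{tail}. So the lemma also shows that $v$ is an embedding.
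\end{proof}

\begin{remark}
The proof uses only that $g$ is continuous, that $\bar\Omega$ is compact and convex with nonempty interior, and that $B$ is a proper closed subset. Taking $B=\emptyset$ gives the Nash-Kuiper theorem on a ball, and $B=\partial\Omega$ gives its version with Dirichlet data. In higher codimension one takes for $\zeta$ any smooth unit normal field, which exists because $\bar\Omega$ is contractible.
\end{remark}

\end{document}
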